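\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb F}

\title[Non-commuting, non-generating graphs]{Diameter three for non-commuting, non-generating graphs, and the exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron, Freedman and Roney-Dougal proved that each component of the non-commuting, non-generating graph of a nilpotent group has diameter at most $3$. We prove this bound for all groups outside three explicit classes, and show that each class contains exceptions. For finite simple groups, Freedman's general bound of $5$ drops to $3$, apart from unitary groups of odd prime dimension, the Baby Monster and the Monster. For these unitary groups it drops to $4$, which is attained infinitely often. We also settle the two cases left open in Freedman's theorem on non-simple groups, and construct a simple group whose graph has a component of infinite diameter.
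\end{abstract}
\maketitle

\section{Introduction}

The \emph{non-commuting, non-generating graph} $\Xi(G)$ of a group $G$ has vertex set $G\setminus Z(G)$, with $x$ and $y$ adjacent if $[x,y]\ne1$ and $\gen{x,y}\ne G$. Its non-isolated vertices induce the subgraph $\Xi^+(G)$. We write $d(x,y)$ for distance in $\Xi(G)$, and $\mathbb B$ and $\mathbb M$ for the Baby Monster and the Monster.

\subsection*{Previous results}
Cameron, Freedman and Roney-Dougal \cite{CFR} proved that if $G$ is nilpotent (or has every maximal subgroup normal) and $\Xi(G)$ has an edge, then
\begin{equation}\tag{$*$}
\Xi^+(G)\text{ is connected of diameter $2$, or }\ \Xi(G)\text{ is connected of diameter $3$.}
\end{equation}
The strongest later results that we know of are due to Freedman.

\begin{thm}[{\cite[Theorem 1.2]{F1}}]\label{F1}
Suppose that $\overline G=G/Z(G)$ is not simple and that $\Xi(G)$ has an edge. Then one of the following holds.
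\begin{enumerate}
\item[(i)] $\Xi(G)$ has an isolated vertex and $\diam\Xi^+(G)=2$.
\item[(ii)] $\Xi(\overline G)$ has an isolated vertex, $\diam\Xi^+(G)\in\{2,3,4\}$, and $\overline G$ is an infinite insoluble primitive group with every proper quotient cyclic.
\item[(iii)] $\Xi(G)$ is connected of diameter $2$ or $3$.
\item[(iv)] $\Xi(G)$ is connected of diameter $4$, $G$ is infinite, and $\overline G$ has a proper non-cyclic quotient.
\item[(v)] $\Xi(G)$ is the union of two components of diameter $2$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.6]{F2}}]\label{F2}
Let $S$ be a non-abelian finite simple group. Then $\Xi(S)$ is connected of diameter at most $5$. The diameter is at most $3$ for $\PSL_2(q)$ and $\mathrm M_{23}$, is $4$ for $\mathbb B$ and $\PSU_7(2)$, and is $4$ or $5$ for $\mathbb M$. If $G/Z(G)\cong S$, then $\diam\Xi(G)\le\diam\Xi(S)$.
\end{thm}

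Freedman also obtained the bound $3$ for alternating groups of even degree and some small groups. He obtained the bound $4$ for alternating, linear and Suzuki groups, for five exceptional families in odd characteristic, and for the Tits group and the sporadic groups other than $\mathbb M$.

These papers leave open whether cases (ii) and (iv) of Theorem~\ref{F1} occur \cite[\S1]{F1}. They also ask whether a finite simple group can have diameter $5$, whether infinitely many have diameter greater than $3$, and what happens for infinite $2$-generated simple groups \cite[Remarks 1.2 and 1.3]{F2}.

\subsection*{New results}

\begin{main}\label{A}
Let $G$ be any group. Every component of $\Xi(G)$ has diameter at most $3$, unless one of the following holds.
\begin{enumerate}
\item[(a)] $G/Z(G)$ is $\mathbb B$, $\mathbb M$, or a simple group $\PSU_n(q)$ with $n$ an odd prime.
\item[(b)] $G/Z(G)$ is an infinite simple group.
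\item[(c)] $G$ has a normal subgroup $M$ of prime index $p$ such that $Z(G)<Z(M)=\Phi(G)$, the group $M/Z(M)$ is infinite and simple, and $G/Z(M)$ has a maximal subgroup of order $p$.
\end{enumerate}
Moreover, diameter $4$ never occurs in Theorem~\ref{F1}(ii).
\end{main}

\begin{main}\label{B}
Let $G$ be a non-abelian finite simple group.
\begin{enumerate}
\item[(1)] If $G$ is not listed in Theorem~\ref{A}(a), then $\diam\Xi(G)\le3$.
\item[(2)] If $G\not\cong\mathbb M$, then $\diam\Xi(G)\le4$. If two vertices of $\Xi(\mathbb M)$ are at distance $5$, then both have order $59$.
\item[(3)] $\diam\Xi(\PSU_7(q))=4$ for every prime power $q\not\equiv0,\pm1\pmod 7$.
\end{enumerate}
\end{main}

The bound in (1) is attained by $\PSL_2(q)$ for odd $q\ge11$ \cite[Table 1]{F2}. The next theorem shows that (b) and (c) cannot be omitted from Theorem~\ref{A}, and that both open cases of Theorem~\ref{F1} occur.

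\begin{main}\label{C}
There exist infinite $2$-generated groups $G_1,G_2,G_3$ with trivial centre such that:
\begin{enumerate}
\item[(1)] $G_1$ is not simple, and $\Xi(G_1)$ is connected of diameter $4$;
\item[(2)] $G_2$ is not simple, $\Xi(G_2)$ has an isolated vertex, and $\diam\Xi^+(G_2)=3$;
\item[(3)] $G_3$ is simple, and $\Xi(G_3)$ has a component of infinite diameter.
\end{enumerate}
\end{main}

\begin{maincor}\label{D}
Let $G$ be soluble, residually finite or linear, and not as in Theorem~\ref{A}(a). If $\Xi(G)$ has an edge, then either $(*)$ holds or $\Xi(G)$ is the union of two components of diameter $2$.
\end{maincor}

We do not decide whether $\diam\Xi(\mathbb M)$ is $4$ or $5$, nor exactly which unitary groups have diameter $4$. The proof of Theorem~\ref{B} uses the classification of finite simple groups.

\section{Two lemmas}

\begin{lem}\label{basic}
Let $x,y\in G$ and $A,B\le G$.
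\begin{enumerate}
\item[(a)] If $\gen{x,A}$ and $\gen{y,A}$ are proper and neither $x$ nor $y$ centralises $A$, then $d(x,y)\le2$.
\item[(b)] If $\gen{x,A}$, $\gen{A,B}$, $\gen{B,y}$ are proper and $[x,A]$, $[A,B]$, $[B,y]$ are nontrivial, then $d(x,y)\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a), which is used throughout \cite{CFR,F1,F2}, holds because $A$ is not the union of two proper subgroups. In (b), the sets $A\setminus C_A(x)$ and $B\setminus C_B(y)$ generate $A$ and $B$. So they contain non-commuting elements $a$ and $b$ respectively, and $(x,a,b,y)$ is a walk.
\end{proof}

The next lemma is the main source of the bound $3$.

\begin{lem}\label{hub}
Suppose that $C_G(A)=Z(G)$ for every non-central normal subgroup $A$ of $G$. Let $I$ be a union of conjugacy classes, no two elements of which generate $G$. If $x$ and $y$ each have a neighbour in $I$, then $d(x,y)\le3$.
\end{lem}

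\begin{proof}
Let $X$ and $Y$ be the sets of neighbours in $I$ of $x$ and $y$, and suppose that $d(x,y)>3$. Then $X\cap Y=\varnothing$ and there is no edge between $X$ and $Y$. Hence the non-central subgroups $A=\gen X$ and $B=\gen Y$ centralise each other. By hypothesis, neither is normal in $G$.

Now $x$ normalises $A$, so $x$ and $Y$ lie in the proper subgroup $N_G(A)$. No element of $Y$ is adjacent to $x$, so $x$ centralises $B$. Since $y$ normalises $B$, the proper subgroup $N_G(B)$ contains $x$, $y$, $A$ and $B$. Neither $x$ nor $y$ is central in it. Lemma~\ref{basic}(a) gives $d(x,y)\le2$, a contradiction.
\end{proof}

\section{Groups with non-simple central quotient}

In this section $Z=Z(G)$.

\begin{prop}\label{caseii}
In Theorem~\ref{F1}(ii) we have $\diam\Xi^+(G)\le3$.
\end{prop}

\begin{proof}
Let $A$ be a non-central normal subgroup. If $C_G(A)>Z$, then $G/AZ$ and $G/C_G(A)$ are cyclic, so $G'$ lies in the abelian group $AZ\cap C_G(A)$. As $G$ is insoluble, it follows that $C_G(A)=Z$.

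Choose a normal subgroup $R$ with $Z<R<G$. By Lemma~\ref{hub}, it suffices to show that a vertex $x$ with a neighbour $u$ has a neighbour in $R$. If $R\gen x<G$, this holds because $x$ does not centralise $R$. Otherwise $u=rx^i$ with $r\in R$. Then $\gen{x,r}=\gen{x,u}$, so $r$ is a neighbour of $x$.
\end{proof}

\begin{prop}\label{caseiv}
A group as in Theorem~\ref{F1}(iv) satisfies Theorem~\ref{A}(c).
\end{prop}

\begin{proof}
Fix $x,y$ with $d(x,y)=4$. Call a vertex \emph{full} if it is adjacent to every element with which it does not commute. Two full vertices are at distance at most $2$. Hence $G$ is $2$-generated, and every proper subgroup lies in a maximal subgroup. We use two observations about a normal subgroup $A$. If $G/A$ is not cyclic, then every vertex in $A$ is full. If $G/C_G(A)$ is cyclic, then so is $A/Z(A)$, and $A$ is abelian.

\smallskip\noindent
\emph{Step 1. After interchanging $x$ and $y$ if necessary, $x$ is not full, and there is a normal maximal subgroup $M$ with $Z<Z(M)$ and $x\in M\setminus Z(M)$.}

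Choose a normal subgroup $N_0>Z$ with $G/N_0$ non-cyclic, and put $C=C_G(N_0)<G$. Two vertices outside $C$ are at distance at most $2$, by Lemma~\ref{basic}(a) with $A=N_0$. Each full vertex has a neighbour outside $C$. So we may assume that $x$ lies in $C$ and is not full. Then $G/C$ is cyclic, so $N_0$ is abelian and $N_0\le Z(C)$.

Suppose that $y\notin C$. Then $x$ has no neighbour outside $C$. Let $M$ be a maximal subgroup containing $x$ and a neighbour of $x$. Since $M=C_M(x)\cup(M\cap C)$, we get $M=C$, which has the required properties.

Suppose that $y\in C$. We claim that each non-full vertex $z\in C$ is a non-central element of a normal maximal subgroup. If $C$ is non-abelian, then $G/Z(C)$ is non-cyclic, so $z\notin Z(C)$ and any maximal subgroup containing $C$ will do. If $C$ is abelian, let $K$ be a maximal subgroup containing $z$ and a neighbour of $z$. Either $C\le K$ or $G=KC$, so $K\cap C$ is normal in $G$. It contains $z$, so $G/(K\cap C)$ is cyclic and $K$ is normal. This proves the claim.

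By \cite[Lemma 12]{CFR}, two non-central elements of (possibly different) normal maximal subgroups of a $2$-generated group are at distance at most $3$. Thus $y$ is full. Let $M$ be a normal maximal subgroup with $x\in M\setminus Z(M)$. Then $y$ centralises $M$, since an element of $M$ commuting with neither $x$ nor $y$ would be a common neighbour. Hence $M=C_G(y)$ and $Z<Z(M)$. This completes Step~1.

\smallskip
Put $N=Z(M)$, $p=|G:M|$ and $S=M/N$. Since $M$ is non-abelian, $S$ and $G/N$ are non-cyclic. Each element of $N\setminus Z$ is therefore full. Its centraliser is $M$, so it is adjacent to all of $G\setminus M$. By Lemma~\ref{basic}(a), $y\notin M\setminus N$. As $\Xi(G)$ is connected and $N$ centralises $M$, there is an edge
\[
\{a,u\}\quad\text{with}\quad a\in M\setminus N,\quad u\notin M.
\]

\noindent
\emph{Step 2. We have $y\notin M$.}

Otherwise $y\in N\setminus Z$. Let $A$ be the normal subgroup generated by the elements of $M$ that have a neighbour outside $M$. It contains $N$ and $a$. Each of these generators is within distance $2$ of $y$, so it is not adjacent to $x$, and hence commutes with $x$. Thus $x\in D:=C_G(A)\le M$. As $x$ is not full, $G/D$ is cyclic. So $A\le D$, and $G=D\gen w$ for some $w\notin M$.

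Let $n\in N\setminus Z$. The elements $w$ and $w^pn$ do not commute, and lie in the proper subgroup $N\gen w$. Hence $w^pn\in A$, and $w^p\in A\le D$. It follows that $M=D\gen{w^p}=D$. This gives $a\in Z(M)$, a contradiction.

\smallskip\noindent
\emph{Step 3. The group $G/N$ has a maximal subgroup of order $p$, and $N=\Phi(G)$.}

Let $K$ be a maximal subgroup of $G$ containing $N\gen y$. If $K\cap M>N$, then Lemma~\ref{basic}(b) with $A=M$ and $B=K\cap M$ gives $d(x,y)\le3$. So $K\cap M=N$, and $K/N$ has order $p$ and is generated by $Ny$. Note that $y$ does not centralise $S$, for otherwise $K$ is normal and $S\cong G/K$ is cyclic.

Clearly $\Phi(G)\le N$. Suppose that a maximal subgroup $L$ does not contain $N$. Put $A=L\cap M$ and $B=L\cap K$, so that $AN=M$ and $BN=K$. Then $[x,A]$, $[y,A]$ and $[A,B]$ are nontrivial. Lemma~\ref{basic}(a) forces $y\notin L$, and Lemma~\ref{basic}(b) forces $[B,y]=1$. Write $y=nb$ with $n\in N$ and $b\in B$. Then $y$ centralises both $n$ and $N\cap L\le B$. Since $C_N(y)=Z$, we obtain $n\in Z\setminus L$ and $N\cap L\le Z$. Therefore $G=LZ$ and $N=(N\cap L)Z=Z$, a contradiction.

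\smallskip\noindent
\emph{Step 4. The group $S$ is infinite and simple.}

Suppose that $S$ is finite. If $p$ divides $|S|$, then the maximality of $K/N$ forces $G/N$ to be a $p$-group, of order $p^2$. This is impossible as $S$ is non-cyclic. So $K/N$ is a Sylow subgroup of $G/N$. The image of $\gen{a,u}$ in $G/N$ has order divisible by $p$ and meets $S$ nontrivially. It therefore properly contains a conjugate of $K/N$, and equals $G/N$. Since $N=\Phi(G)$, we get $\gen{a,u}=G$, a contradiction.

As $K/N$ is maximal, $S$ has no proper nontrivial $y$-invariant subgroup. In particular $C_S(y)=1$. Being finitely generated, $S$ has a maximal normal subgroup $R$. If $R\ne1$, then $R$ has $p$ distinct conjugates $R_1,\dots,R_p$ under $\gen y$, and they intersect trivially. So the simple groups $S/R_i$ are infinite, hence non-abelian, and $S\cong\prod_i S/R_i$. Now $y$ induces an automorphism of order $p$ that permutes these factors cyclically. It centralises a diagonal subgroup, a contradiction. Thus $R=1$.
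\end{proof}

\section{Finite simple groups: upper bounds}

Let $G$ be a non-abelian finite simple group. As in \cite{F2}, we use the fact that two involutions cannot generate $G$. Call a vertex \emph{good} if it is adjacent to an involution, and \emph{bad} otherwise. Involutions are good, since they generate $G$. By Lemma~\ref{hub},
\begin{equation}\label{good}
\text{any two good vertices are at distance at most $3$.}
\end{equation}
A bad vertex $x$ commutes with every involution that lies in a proper subgroup containing $x$. We say that a bad vertex $x$ has \emph{even type} or \emph{odd type} according to the parity of $|C_G(x)|$. If $x$ has odd type, then every proper subgroup containing $x$ has odd order.

\begin{lem}\label{even}
If there is a bad vertex of even type, then $G\cong\PSU_3(q)$ with $q$ even.
\end{lem}

\begin{proof}
Let $x$ be such a vertex, and $t$ an involution in $C_G(x)$. An involution commuting with $t$ lies, together with $x$, in $C_G(t)<G$, and so commutes with $x$. By induction, $C_G(x)$ contains the component $\Delta$ of $t$ in the commuting graph on involutions. The stabiliser $X$ of $\Delta$ normalises $\gen\Delta\le C_G(x)$, so $X<G$.

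Let $P$ be a Sylow $2$-subgroup containing $t$. As $Z(P)\ne1$, all involutions of $P$ lie in $\Delta$, and so $P\le X$. By Sylow's theorem all involutions of $X$ lie in $\Delta$. Thus $|X\cap X^g|$ is odd for $g\notin X$, that is, $X$ is strongly embedded. By Bender's theorem \cite{Bender}, $G$ is $\PSL_2(q)$, $\mathrm{Sz}(q)$ or $\PSU_3(q)$, with $q$ even.

In $\PSL_2(q)$, the element $x$ would be an involution. In $\mathrm{Sz}(q)$ it would have order $2$ or $4$, and every element of order $4$ lies in a Frobenius subgroup $\mathrm{Sz}(2)\cong5{:}4$ \cite{Suzuki}. In these cases $x$ would be good.
\end{proof}

By Liebeck and Saxl \cite[Theorem 2]{LS}, together with \cite{DLPP} for $\mathbb M$, every maximal subgroup $H$ of odd order in $G$ occurs in the following table. Here $p$ and $n$ are odd primes.
\[
\begin{array}{l|l}
G&H\\\hline
\Alt(p),\ p\equiv3\ (\mathrm{mod}\ 4)&\mathrm{AGL}_1(p)\cap G\\
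\PSL_2(q),\ q\equiv3\ (\mathrm{mod}\ 4)&\text{a Borel subgroup}\\
\PSL_n(q)&\text{a Singer normaliser }m{:}n,\quad m=\frac{q^n-1}{(q-1)(n,q-1)}\\[3pt]
\PSU_n(q)&\text{a Singer normaliser }m{:}n,\quad m=\frac{q^n+1}{(q+1)(n,q+1)}\\[3pt]
\mathrm M_{23},\ \mathrm{Th},\ \mathbb B,\ \mathbb M&23{:}11,\ \ 31{:}15,\ \ 47{:}23,\ \ 59{:}29\text{ respectively}
\end{array}
\]

We recall the structure of the Singer normalisers. Put $e=1$ in the linear case and $e=2$ in the unitary case. Identify the natural module $V$ with $\F_{q^{en}}$, with Hermitian form $\mathrm{Tr}_{\F_{q^{2n}}/\F_{q^2}}(vw^{q^n})$ if $e=2$. Then $H=T\rtimes\gen\sigma$, where the cyclic group $T$ of order $m$ is induced by field multiplications and $\sigma$ is induced by $v\mapsto v^{q^e}$. Since $(m,q^e-1)=1$, the group $H$ is Frobenius with kernel $T$.

In a normal basis, each nontrivial power of $\sigma$ is the permutation matrix of an $n$-cycle. So it has a nonzero fixed vector, its eigenspaces have dimension $1$, and every matrix commuting with it is a polynomial in it. By a \emph{point} of $V$ we mean a $1$-dimensional subspace.

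\begin{prop}\label{lin}
Let $G$ be $\Alt(p)$ or $\PSL_n(q)$ as in the table. If $x$ is bad, then $d(x,y)\le3$ for every vertex $y$.
\end{prop}

\begin{proof}
By Lemma~\ref{even}, $x$ has odd type, so it lies in a maximal subgroup $H$ from the table. This is a Frobenius group with cyclic kernel $T$. For $1\ne t\in T$ we have $N_G(\gen t)=H$, and hence $C_G(t)=T$.

Let $G$ act on its natural set $\Omega$ of points. For every $\alpha\in\Omega$, the stabiliser $H_\alpha$ is a Frobenius complement of $H$. In the linear case this holds because the Singer subgroup of $\PGL_n(q)$ containing $T$ normalises $H$ and is regular on $\Omega$; compare Cameron's argument in \cite{Fint}. As $|G_\alpha|$ is even, $x$ lies in no complement. So $x\in T$, and $x$ is adjacent to all of $H\setminus T$.

\smallskip\noindent
\emph{Case 1: $y$ is intransitive (alternating case) or reducible (linear case).}
We first find a neighbour $u$ of $y$ that is a $3$-cycle or a transvection. In the alternating case, $y$ acts nontrivially on some proper invariant subset of size at least $4$, and fails to commute with a $3$-cycle $u$ supported there. In the linear case, let $W$ be a proper nonzero $y$-invariant subspace. If $\dim W\ge2$, take $u$ with axis moved by $y$ and centre in $W$. If $\dim W=1$, take $u$ with centre moved by $y$ and axis containing $W$. Then $u$ stabilises $W$ and does not commute with $y$.

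The element $u$ fixes points $\alpha,\beta$ with $H_\alpha\ne H_\beta$. Indeed, a $3$-cycle fixes at least two points and a transvection fixes all points of some $2$-space, and no complement of $H$ does so. Now $\gen{H_\alpha,H_\beta}$ meets $T$ nontrivially, so its centraliser in $G$ lies in $C_T(H_\alpha)=1$. We may therefore assume that $[u,s]\ne1$ for some $s\in H_\alpha$. Since $s,u\in G_\alpha$, we obtain the walk $(x,s,u,y)$.

\smallskip\noindent
\emph{Case 2: $y$ is a $p$-cycle or is irreducible.}
Then $y$ lies in the Frobenius kernel of a conjugate $J$ of $H$ under $\Sym(p)$ or $\PGL_n(q)$. If $J=H$ then $d(x,y)\le2$. If $[H_\alpha,J_\alpha]\ne1$ for some $\alpha$, then $d(x,y)\le3$ by Lemma~\ref{basic}(b). Assume that neither holds.

The group $A_\alpha=C_{G_\alpha}(H_\alpha)$ is abelian. In the alternating case, $H_\alpha$ is generated by a product of two disjoint cycles of odd length $k=(p-1)/2$, and $A_\alpha\cong C_k\times C_k$. In the linear case, two matrices that fix $\alpha$ and commute modulo scalars must commute. So $A_\alpha$ is induced by polynomials in a matrix representing a generator of $H_\alpha$.

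Likewise $C_{G_\alpha}(J_\alpha)$ is abelian. Since $[H_\alpha,J_\alpha]=1$, it equals $A_\alpha$. Hence $(A_\alpha)^g=A_{\alpha^g}$ for all $\alpha$ and all $g\in H\cup J$, and so for all $g\in\gen{H,J}=G$. Thus $A_\alpha$ is normal in $G_\alpha$.

This is impossible if $G_\alpha=\Alt(p-1)$. In the linear case, $A_\alpha$ fixes exactly the same hyperplanes as $H_\alpha$. These form a nonempty, linearly independent, $G_\alpha$-invariant set of points of the dual space. But $G_\alpha$ has two orbits on hyperplanes, those containing $\alpha$ and the rest, and both orbits are linearly dependent. This is a contradiction.
\end{proof}

\begin{prop}\label{uni}
If $G=\PSU_n(q)$ is simple and $n$ is an odd prime, then $\diam\Xi(G)\le4$.
\end{prop}

\begin{proof}
For a point $\gamma$, let $R_\gamma\le G$ be induced by the elements of $\SU_n(q)$ that act as scalars on $\gamma^\perp$. This group fixes $\gamma$ and every point of $\gamma^\perp$. It is nontrivial if $\gamma$ is singular. If $n=3$, it is nontrivial for every $\gamma$, since then $q>2$. An element of $G$ that commutes with a nontrivial element of $R_\gamma$ preserves its unique eigenspace of dimension $n-1$, and so fixes $\gamma$.

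Let $\mathcal R$ be the set of elements of $G$ that fix a point, but do not fix all the points of any $2$-space. The fixed points of an element of $\mathcal R$ are linearly independent.

\smallskip\noindent
\emph{Claim 1: $d(s,t)\le2$ for all $s,t\in\mathcal R$.}
Let $s$ fix $\alpha$ and let $t$ fix $\beta$. In each case we find a subgroup $A$ to which Lemma~\ref{basic}(a) applies.

Suppose that $n\ge5$, and choose a $3$-space in $\gen{\alpha,\beta}^\perp$. Whatever the rank of the form on it, it contains at least $q^2+1\ge5$ singular points $\gamma$. Each of $s$ and $t$ fixes at most three of them, and each $R_\gamma$ lies in $G_\alpha\cap G_\beta$. So we may take $A=G_\alpha\cap G_\beta$.

Suppose that $n=3$. If $s$ and $t$ fix a common point $\delta$, then each moves a point of $\delta^\perp$, and we take $A=G_\delta$. Otherwise let $\gamma$ be the point $\gen{\alpha,\beta}^\perp$. If neither $s$ nor $t$ fixes $\gamma$, take $A=R_\gamma$. By symmetry, it remains to treat the case where $s$ fixes $\gamma$. Then $t$ moves $\gamma$ and $s$ moves $\beta$. We take $A=G_\gamma\cap G_\beta$, which contains both $R_\gamma$ and $R_\beta$.

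\smallskip\noindent
\emph{Claim 2: every bad vertex $x$ has a good neighbour, and is within distance $1$ of $\mathcal R$.}

Suppose that $x$ has even type. By Lemma~\ref{even}, $n=3$ and $q$ is even. The involutions of $G$ are then the nontrivial elements of the groups $R_\delta$ with $\delta$ singular. Any $g\ne1$ that fixes all points of a $2$-space $W$ is good. Indeed, $g$ moves some singular point $\delta$, and $\gen{g,R_\delta}$ fixes a point of $W\cap\delta^\perp$. Now $x$ commutes with an involution, so it fixes a point $\alpha$. Being bad, it lies in $\mathcal R$. It therefore moves some point $\gamma$ of $\alpha^\perp$, and the nontrivial elements of $R_\gamma$ are good neighbours of $x$.

Suppose that $x$ has odd type. Then $x$ lies in a Singer normaliser $H=T\rtimes\gen\sigma$, and $H\setminus T\subseteq\mathcal R$. Point stabilisers have even order, so no element of $H\setminus T$ has odd type. None has even type either: if $n=3$ and $q$ is even, then $\sigma$ has distinct eigenvalues and commutes with no transvection. So all elements of $H\setminus T$ are good. Hence $x\in T$, and $\sigma$ is a good neighbour of $x$ in $\mathcal R$. This proves Claim~2.

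\smallskip
By Claim~2 and \eqref{good}, a bad vertex and a good vertex are at distance at most $1+3$. By Claims 1 and 2, two bad vertices are at distance at most $1+2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1) and (2)]
For (1), Theorem~\ref{F2} covers $\PSL_2(q)$ and $\mathrm M_{23}$. By \eqref{good}, Lemma~\ref{even}, the table and Proposition~\ref{lin}, only $\mathrm{Th}$ remains. In this group every element of order $31$ lies in a subgroup $2^5{\cdot}\PSL_5(2)$, and every element of order $3$ has a centraliser of even order \cite{Atlas}. So each element of $31{:}15$ lies in a proper subgroup of even order, and there are no bad vertices.

The first assertion of (2) follows from (1), Proposition~\ref{uni}, and Theorem~\ref{F2} for $\mathbb B$. In $\mathbb M$, an element of order $29$ lies in a subgroup $3{\cdot}\mathrm{Fi}_{24}$ \cite{Atlas}, and so is good. Thus every bad vertex has order $59$ and has a good neighbour. By \eqref{good}, two vertices at distance $5$ must both be bad.
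\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume that $\Xi(G)$ has an edge. If $G/Z(G)$ is not simple, use Theorem~\ref{F1} and Propositions \ref{caseii} and~\ref{caseiv}. If it is finite and simple, use Theorem~\ref{B}(1) and the last sentence of Theorem~\ref{F2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
If $G$ is not $2$-generated, then $\diam\Xi(G)=2$ \cite{CFR}. Finitely generated linear groups are residually finite by Mal'cev's theorem, so we may assume that $G$ is soluble or residually finite. Both properties pass to subgroups and from a group $X$ to $X/Z(X)$. This excludes Theorem~\ref{A}(b) and (c). It also excludes Theorem~\ref{F1}(ii), since a residually finite group whose finite quotients are all cyclic is abelian. Now apply Theorems \ref{F1}, \ref{F2} and~\ref{A}, recalling that no component has diameter $1$ \cite{CFR}.
\end{proof}

\section{Unitary groups of diameter four}

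We prove Theorem~\ref{B}(3). The counting is in the spirit of Freedman's treatment of $\mathbb B$ in \cite{Fint}. The case $q=2$ is in Theorem~\ref{F2}, so let $q\ge3$ with $q\not\equiv0,\pm1\pmod7$. Then $G=\PSU_7(q)=\SU_7(q)$. Let $H=T\rtimes\gen\sigma$ be a Singer normaliser, with $|T|=m=(q^7+1)/(q+1)<q^6$.

By \cite[Tables 8.37 and 8.38]{BHR}, each reducible maximal subgroup of $G$ is the stabiliser of a non-degenerate or totally singular subspace of dimension at most $3$. The irreducible maximal subgroups comprise at most one conjugacy class of each of
\begin{equation}\label{list}
\SO_7(q),\qquad (q+1)^6{:}\Sym(7),\qquad H,\qquad \PSU_3(3),\qquad \SU_7(q_0),
\end{equation}
where $q=q_0^k$ and $k$ ranges over odd primes.

Let $x$ generate $T$, and write $q=\ell^f$ with $\ell$ prime. By Zsigmondy's theorem there is a prime $r$ modulo which $\ell$ has order $14f$. Then $r$ divides $m$, and $r\ge29$. Elements of order $r$ are irreducible, and $H$ is the only group in \eqref{list} of order divisible by $r$. So $H=N_G(T)$ is the unique maximal subgroup containing $x$. The neighbours of $x$ are therefore the nontrivial elements of the $m$ Frobenius complements $P_1,\dots,P_m$ of $H$.

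It suffices to find $g\in G$ with $\gen{P_i,P_j^g}=G$ for all $i,j$. Indeed, $x$ and $x^g$ are then distinct and non-adjacent, and no neighbour of one is equal or adjacent to a neighbour of the other. So $d(x,x^g)\ge4$, and Proposition~\ref{uni} gives equality. Such a $g$ exists if $m^2\varepsilon<1$, where $\varepsilon$ is the probability that $\gen{\sigma,\sigma^g}\ne G$ for uniformly random $g$.

Let $L$ run over representatives of the classes of maximal subgroups, and let $f_L$ be the number of conjugates of $L$ containing $\sigma$. A given conjugate of $L$ contains $\sigma^g$ with probability $f_L/|G:L|$. Hence
\begin{equation}\label{sum}
m^2\varepsilon\le\sum_L\frac{m^2f_L^2}{|G:L|}.
\end{equation}

Since $q^2$ has order $3$ modulo $7$, the $\gen\sigma$-module $V$ is the direct sum of three non-isomorphic irreducible submodules, of dimensions $1$, $3$ and $3$. The first is spanned by $1\in\F_{q^{14}}$, and is non-degenerate because $\mathrm{Tr}(1)=7\ne0$. The other two are both totally singular or both non-degenerate. Accordingly $c:=|C_G(\sigma)|$ is $q^6-1$ or $(q^3+1)^2$.

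\smallskip\noindent
\emph{Reducible subgroups.} There are $q^6m$ non-degenerate points, so their stabilisers contribute
\[
\frac m{q^6}<\frac q{q+1}+q^{-7}
\]
to \eqref{sum}. The numbers of totally singular and of non-degenerate $3$-spaces are
\[
(q^3+1)(q^5+1)(q^7+1)\qquad\text{and}\qquad \frac{q^{12}(q^5+1)(q^6-1)(q^7+1)}{(q+1)(q^2-1)(q^3+1)}.
\]
Both exceed $q^{15}$, so stabilisers of $3$-spaces contribute less than $4m^2q^{-15}<4q^{-3}$. All other reducible $L$ have $f_L=0$.

\smallskip\noindent
\emph{Irreducible subgroups.} We have $f_L=c\,|\sigma^G\cap L|/|L|\le c$ and
\[
mc\le \frac{q^{13}(1+q^{-3})^3}{q+1}<q^{12}.
\]
The index of $\SO_7(q)$ is $q^{12}(q^3+1)(q^5+1)(q^7+1)>q^{27}$. There are at most $3+\log_2q<q^2$ other classes in \eqref{list}. Each consists of groups of order less than $q^{16}$, while $|G|>q^{47}$. So the irreducible subgroups contribute less than $q^{24}(q^{-27}+q^{-29})=q^{-3}+q^{-5}$.

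\smallskip
Finally, $6(q+1)<q^3$ for $q\ge3$, and therefore
\[
m^2\varepsilon<\frac q{q+1}+5q^{-3}+q^{-5}+q^{-7}<\frac q{q+1}+\frac6{q^3}<1.
\]
This proves Theorem~\ref{B}(3). \qed

\section{Infinite examples}

We use Ol'shanskii's method of direct limits of hyperbolic groups. A group is \emph{non-elementary} if it is not virtually cyclic. Recall that a hyperbolic group has finitely many conjugacy classes of torsion elements. The following result is contained in \cite[Theorems 1 and 2]{Ol}; see also \cite[Lemma 1.1 and Theorem 1]{Min}.

\begin{thm}[Ol'shanskii]\label{Ol}
Let $F$ be a non-elementary hyperbolic group with largest finite normal subgroup $E$, and let $Q\subseteq F$ be finite. Let $H$ be a non-elementary subgroup such that $HC_F(E)=F$ and every finite subgroup of $F$ normalised by $H$ lies in $E$. Then there is an epimorphism $\phi$ from $F$ onto a non-elementary hyperbolic group $F_1$ such that:
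\begin{itemize}
\item $\phi(H)=F_1$, and $\phi$ is injective on $Q$;
\item elements of $Q$ with conjugate images are conjugate in $F$;
\item $C_{F_1}(\phi(a))=\phi(C_F(a))$ for all $a\in Q$;
\item every torsion element of $F_1$ is the image of a torsion element of $F$.
\end{itemize}
\end{thm}

For a torsion element $a\in F$, let $U(a)$ be the union of the finite subgroups of $F$ that contain $a$.

\begin{lem}\label{limit}
Let $F$ be a non-elementary hyperbolic group, $E$ a finite normal subgroup of odd order, and $Q$ a finite subset of $F$. Suppose that every nontrivial torsion element of $F/E$ has odd prime order and generates its own centraliser. Then there is an epimorphism $\pi$ from $F$ onto an infinite group $G$, injective on $Q$ and on every finite subgroup, such that for every torsion element $a\in F\setminus E$:
\begin{enumerate}
\item[(1)] $C_G(\pi(a))=\pi(C_F(a))$, which is finite;
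\item[(2)] if $b\in G\setminus\pi(U(a))$ and $\gen{\pi(a),b}\,C_G(\pi(E))=G$, then $\gen{\pi(a),b}=G$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an epimorphism $\theta:F\to\Gamma$ \emph{admissible} if it is injective on $Q$, every torsion element of $\Gamma$ is the image of a torsion element, and the following holds:
\begin{enumerate}
\item[($\dagger$)] if $a,a'\in F$ are torsion elements and $\theta(a)^g=\theta(a')$, then $g$ has a preimage $f$ with $a^f=a'$.
\end{enumerate}
Let $\theta$ be admissible. Taking $a'=1$ shows that $\theta$ is injective on finite subgroups, so we identify $E$ with its image. Taking $a'=a$ shows that $C_\Gamma(\theta(a))=\theta(C_F(a))$. Thus torsion elements of $\Gamma\setminus E$ have finite centralisers. Consequently, a finite subgroup of $\Gamma$ with infinite normaliser lies in $E$. Also, $\Gamma$ has no involutions. So an infinite virtually cyclic subgroup of $\Gamma$ is finite-by-$\mathbb Z$, and all its torsion elements lie in $E$.

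Enumerate the $2$-generated subgroups of $F$ as $H_1,H_2,\dots$. We construct admissible maps $\theta_i$ onto non-elementary hyperbolic groups $F_i$, starting with the identity map $\theta_0$. Put $H=\theta_{i-1}(H_i)$. If $H$ is non-elementary and $HC_{F_{i-1}}(E)=F_{i-1}$, then Theorem~\ref{Ol} applies to $H\le F_{i-1}$. Apply it with a finite set containing $\theta_{i-1}(Q)$ and representatives of all classes of torsion elements. The resulting map $\phi$ preserves conjugacy and centralisers of torsion elements, so it satisfies ($\dagger$). Hence $\theta_i=\phi\circ\theta_{i-1}$ is admissible. In all other cases put $\theta_i=\theta_{i-1}$.

Let $G=F/\bigcup_i\ker\theta_i$, with quotient map $\pi$. Each equation that holds in $G$ holds in some $F_i$, so $\pi$ is admissible. This gives (1). If $G$ were finite, then $\ker\pi$ would be finitely generated and so equal to some $\ker\theta_i$, which is impossible.

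We next show that every finite subgroup $X$ of $G$ containing $\pi(a)$ lies in $\pi(U(a))$. We may assume that $E\le X$. Let $c\in F\setminus E$ be a torsion element. By ($\dagger$), the centraliser of $E\pi(c)$ in $G/E$ is the image of $C_{F/E}(Ec)$, and so has prime order. Also by ($\dagger$), the normaliser of $E\gen{\pi(c)}$ in $G$ is the image of the finite group $N_F(E\gen c)$.

The first fact shows that $X/E$ has squarefree order, so it has a normal subgroup of prime order. The second then shows that $X=\pi(Y)$ for a finite subgroup $Y$ of $F$. Choose $a'\in Y$ with $\pi(a')=\pi(a)$. By ($\dagger$), there is $f\in\ker\pi$ with $(a')^f=a$. Hence $X=\pi(Y^f)\subseteq\pi(U(a))$.

Now let $b$ be as in (2), so that $\gen{\pi(a),b}$ is infinite. Choose $i$ such that $H_i$ is generated by $a$ and a preimage of $b$. The group $\theta_{i-1}(H_i)$ is infinite and has a torsion element outside $E$, so it is non-elementary. By hypothesis it induces the same automorphisms of $E$ as $F_{i-1}$ does. Thus $\theta_i(H_i)=F_i$, which proves (2).
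\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Each group $F$ below is finitely generated, virtually free and non-elementary, hence hyperbolic. In a free product of finite groups, a nontrivial torsion element lies in a unique conjugate of a free factor. This conjugate contains its centraliser and every finite subgroup containing it. This verifies the hypothesis of Lemma~\ref{limit} in (1) and (2). We use the same names for elements and finite subgroups of $F$ and for their images.

\smallskip\noindent
(1) Let $E=\gen v\cong C_7$ and
\[
F=E\rtimes(\gen x*\gen y),\qquad |x|=5,\quad |y|=3,\quad v^x=v,\quad v^y=v^2.
\]
Put $w=xy$. Let $G_1$ be given by Lemma~\ref{limit} with $Q=E\gen x\cup\{w^3\}$. Put $M=C_{G_1}(E)$, which has index $3$, and $K=E\gen y$. We have $U(x)=E\gen x$, and $U(b)=K$ for $b\in K\setminus E$. So $x$ generates $G_1$ with every element outside $M$, and each $b\in K\setminus E$ generates $G_1$ with every element outside $K$.

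It follows that $x$ and its neighbours lie in $M\setminus E$, while $y$ and its neighbours lie in $K$. These two sets are disjoint. There is no edge between them, by the preceding paragraph and because $E$ centralises $M$. Hence $d(x,y)\ge4$.

On the other hand, $(y,v,w,w^3v,x)$ is a path. Its consecutive pairs lie in $K$, $E\gen w$, $E\gen w$ and $M$. These subgroups are proper, since $G_1/E$ is infinite and has torsion, and so is not cyclic. The first three pairs do not commute because $y,w\notin M$. The last pair does not commute because $w^3\notin E\gen x=C_{G_1}(x)$. Thus $d(x,y)=4$.

Finally, $Z(G_1)\le C_{G_1}(x)\cap C_{G_1}(y)=E\gen x\cap\gen y=1$, and $G_1/E$ is a proper non-cyclic quotient. Only case (iv) of Theorem~\ref{F1} is possible, so $\Xi(G_1)$ is connected of diameter $4$.

\smallskip\noindent
(2) Let $F=E\rtimes(\gen y*L)$, where $E\cong C_7$, $|y|=3$, the group $L$ is Frobenius of order $21$, and both free factors act nontrivially on $E$. Let $G$ be given by Lemma~\ref{limit} with $Q=EL\cup EL^y$, and put $G_2=G/E$. Then $L$ embeds in $G_2$, and $L\cap L^y=1$ in $G_2$. Let $x\in L$ have order $3$. By the lemma, $y$ generates $G_2$ with every element outside $\gen y$, and $x$ generates $G_2$ with every element outside $L$.

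Since $G_2$ is non-abelian, the first statement shows that $Z(G_2)=1$ and that $y$ is an isolated vertex. The infinite group $G_2$ has the normal subgroup $C_G(E)/E$ of index $3$, so it is not simple. The vertex $x$ is not isolated, and it lies with all its neighbours in $L\setminus\{1\}$. Hence $d(x,x^y)\ge3$. Only case (ii) of Theorem~\ref{F1} is possible, and Proposition~\ref{caseii} gives $\diam\Xi^+(G_2)=3$.

\smallskip\noindent
(3) Let $E=1$ and $F=L_1*_PL_2$. Here $L_1=7{:}3$ and $L_2=29{:}7$ are Frobenius groups, and $P\cong C_7$ is the kernel of $L_1$ and a complement of $L_2$. In the Bass--Serre tree, an element of order $3$ or $29$ fixes just one vertex. Since $P$ is normal in $L_1$ and self-normalising in $L_2$, a generator of $P$ fixes just the vertex $L_1$ and its three neighbours. So for each nontrivial torsion element $a$, the set $U(a)$ is finite, and $C_F(a)$ fixes a vertex and therefore has odd prime order. Let $G_3$ be given by Lemma~\ref{limit}. Each such $\pi(a)$ generates $G_3$ with every element outside the finite set $\pi(U(a))$.

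Let $R$ be a nontrivial normal subgroup of $G_3$. It is infinite, because nontrivial torsion elements have finite centralisers. So $G_3=R\gen{\pi(a)}$ for every $a$ as above. Taking $a$ of orders $3$ and $7$ gives $R=G_3$. Thus $G_3$ is simple.

By Lemma~\ref{basic}(a), the overlapping sets $L_1\setminus\{1\}$ and $L_2\setminus\{1\}$ lie in a single component of $\Xi(G_3)$. This component is invariant under conjugation by $\gen{L_1,L_2}=G_3$. It therefore contains a nontrivial conjugacy class, and is infinite. All neighbours of $\pi(a)$ lie in $\pi(U(a))$, a finite set of images of torsion elements. So the component is locally finite. An infinite, connected, locally finite graph has infinite diameter.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bender} H. Bender, Transitive Gruppen gerader Ordnung, in denen jede Involution genau einen Punkt festl\"a\ss t, \emph{J. Algebra} 17 (1971), 527--554.

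\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem{CFR} P. J. Cameron, S. D. Freedman and C. M. Roney-Dougal, The non-commuting, non-generating graph of a nilpotent group, \emph{Electron. J. Combin.} 28 (2021); arXiv:2008.09291. (Lemma 12 is Lemma 3.3 of the preprint.)

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DLPP} H. Dietrich, M. Lee, A. Pisani and T. Popiel, Explicit construction of the maximal subgroups of the Monster, arXiv:2411.12230. See also \cite[\S2.2]{F2}.

\bibitem{Fint} S. D. Freedman, The intersection graph of a finite simple group has diameter at most $5$, \emph{Arch. Math.} 117 (2021); arXiv:2009.02884.

\bibitem{F1} S. D. Freedman, The non-commuting, non-generating graph of a non-simple group, \emph{Algebr. Comb.} 6 (2023), 1395--1418; arXiv:2211.08869.

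\bibitem{F2} S. D. Freedman, The non-commuting, non-generating graph of a finite simple group, \emph{Q. J. Math.} 76 (2025); arXiv:2212.01616.

\bibitem{LS} M. W. Liebeck and J. Saxl, On point stabilizers in primitive permutation groups, \emph{Comm. Algebra} 19 (1991), 2777--2786.

\bibitem{Min} A. Minasyan, On residualizing homomorphisms preserving quasiconvexity, \emph{Comm. Algebra} 33 (2005); arXiv:math/0406126.

\bibitem{Ol} A. Yu. Ol'shanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \emph{Internat. J. Algebra Comput.} 3 (1993), 365--409.

\bibitem{Suzuki} M. Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math.} 75 (1962), 105--145.

\end{thebibliography}
\end{document}
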